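\documentclass[reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{cons}[theo]{Construction}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\QQ}{\mathbb{Q}}
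\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Et}{\mathrm{Et}}
\newcommand{\FEt}{\mathrm{FEt}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\ri}{[\rho^{-1}]}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\NAlg}{NAlg}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Un}{Un}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\colim}{colim}

\title{A MODEL FOR NORMED ALGEBRAS IN RATIONAL MOTIVIC SPECTRA}
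\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify rational normed motivic spectra over a noetherian scheme $S$ of finite dimension. Such a spectrum amounts to a commutative algebra $A^+$ in rational motives, a sheaf $A^-$ of rational commutative algebras on the real spectrum of $S$, and a conjugation-invariant algebra map from the Betti realization of $A^+$ to $A^-$. This extends a result of Bachmann and Hoyois \cite{BH}, which covers the case $A^-=0$. We deduce it from an integral theorem, which reconstructs any normed motivic spectrum from its $\rho$-completion and a factorization of one morphism of commutative algebras.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Cohomology theories for smooth schemes over a base $S$ are represented in the $\infty$-category $\SH(S)$ of motivic spectra. As in topology, this category becomes far more accessible with rational coefficients. Morel observed that it then splits into two factors,
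\begin{equation}\tag{i}\label{EqSplit}
\SH(S)_\QQ\simeq \SH(S)_\QQ^+\times\SH(S)_\QQ^-.
\end{equation}
Cisinski and D\'eglise \cite{CD} identified the first factor with the category $\DM(S,\QQ)$ of rational motives. The second was studied in \cite{ALP,DFJK}, and by a theorem of Bachmann \cite{Bac} it is the category of sheaves of rational spectra on the real spectrum $S_r$. The splitting is symmetric monoidal. A rational motivic $\mathrm E_\infty$-ring $A$ is therefore a pair of unrelated commutative algebras $A^+$ and $A^-$.

Many motivic ring spectra have more structure than this. Chow groups, algebraic $K$-theory and Grothendieck--Witt rings carry multiplicative transfers along finite \'etale maps. Bachmann and Hoyois \cite{BH} introduced \emph{normed motivic spectra} to encode these transfers coherently. They showed that motivic cohomology, homotopy $K$-theory and algebraic cobordism are normed, and Shin \cite{Shin} did the same for very effective Hermitian $K$-theory.

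For the analogous structure in equivariant homotopy theory, the rational picture is known. If $G$ is a finite group, Wimmer \cite{Wimmer} proved that geometric fixed points identify rational genuine commutative $G$-ring spectra with diagrams of rational commutative algebras on the orbit category $\Oo_G$. Tigilauri \cite{Tig} extended this to every indexing system, and Balderrama, Davies and Linskens \cite{BDL} gave a model for rational ultracommutative global rings.

The motivic problem, to classify rational normed motivic spectra, has been understood only in the presence of \'etale descent. Norms on an \'etale sheaf of symmetric monoidal categories, and on its commutative algebras, exist uniquely \cite[Corollary C.16]{BH}; see \cite{BHop26} for a recent use of this principle. This settles the case $A^-=0$, and with it all bases without real points. Over $\mathbb Z$, $\QQ$ or $\RR$, however, \'etale descent fails, and there are $\mathrm E_\infty$-rings with no normed structure \cite[\S1.3]{BH}. To our knowledge, no classification has been given over any base with $S_r\neq\emptyset$. We give one over every noetherian base of finite dimension.

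\subsection{Norms in motivic homotopy theory}

A finite \'etale map $p\colon Y\to X$ induces a symmetric monoidal functor $p_\otimes\colon\SH(Y)\to\SH(X)$, which extends Weil restriction. A normed spectrum over $S$ is an object $A\in\SH(S)$ with coherent maps $p_\otimes A_Y\to A_X$, for all finite \'etale maps of smooth $S$-schemes. We write $\NAlg(S)$ for the resulting $\infty$-category.

Let $\rho\colon\one\to\Sigma^\infty\GG_m$ be the map given by the unit $-1$, and put $\Rr(S)=\SH(S)\ri$. By \cite{Bac}, this is the category of sheaves of spectra on $S_r$, and its rationalization is $\SH(S)^-_\QQ$. One particular norm will play a central role. Consider the $C_2$-Galois cover
\[
q\colon S[i]=\Spec\Oo_S[\tfrac12][t]/(t^2+1)\longrightarrow S[\tfrac12].
\]
Since $\Rr(S[\frac12])\simeq\Rr(S)$, it gives a symmetric monoidal functor
\[
\beta\colon\SH(S)\to\Rr(S)^{BC_2},\qquad \beta(E)=(q_\otimes E_{S[i]})\ri.
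\]
Over $\RR$ this is complex Betti realization, with $C_2$ acting by conjugation. For a normed spectrum $A$, the norm along $q$ induces a $C_2$-equivariant map of commutative algebras
\[
\nu_A\colon\beta(A)\to A\ri,
\]
where the target has the trivial action.

\subsection{Main results}

Rationally, the map $\nu_A$ determines the normed structure, and it can be prescribed freely.

\begin{introthm}[Theorem \ref{MainRational}]\label{IntroA}
Let $S$ be a noetherian scheme of finite dimension. The assignment $A\mapsto(A^+,A^-,\nu_A)$ is an equivalence from the $\infty$-category of rational normed motivic spectra over $S$ to the $\infty$-category of triples
\[
A^+\in\CAlg(\DM(S,\QQ)),\qquad A^-\in\CAlg(\Rr(S)_\QQ),\qquad \nu\colon\beta(A^+)\to A^-,
\]
where $\nu$ is a $C_2$-equivariant map of commutative algebras.
\end{introthm}

In particular, the normed structures on a rational $\mathrm E_\infty$-ring $A$ form the space of equivariant algebra maps $\beta(A)\to A^-$. We also compute free rational normed spectra. We show further that, over a field, a rational spectrum with norms along finite separable field extensions acquires norms over all smooth schemes in a unique way.

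Theorem \ref{IntroA} comes from a statement in which no prime is inverted. Write $\widehat A$ for the $\rho$-completion of $A$, and $\mathrm N(A)$ for the colimit of the $C_2$-action on $\beta(A)$, formed in commutative algebras.

\begin{introthm}[Theorem \ref{MainIntegral}]\label{IntroB}
Let $S$ be a noetherian scheme of finite dimension. The $\rho$-completion of a normed spectrum is normed, and $\NAlg(S)$ is equivalent to the $\infty$-category of pairs consisting of a $\rho$-complete normed spectrum $M$ and a factorization
\[
\mathrm N(M)\longrightarrow B\longrightarrow M\ri
\]
of $\nu_M$ in $\CAlg(\Rr(S))$. The equivalence sends $A$ to $M=\widehat A$ and $B=A\ri$.
\end{introthm}

Integrally, this reduces the study of normed spectra to the $\rho$-complete ones, which we do not classify. The form of the statement is modelled on Yang's description of normed rings in $C_p$-spectra as lifts of the Tate-valued norm \cite{Yang}. In the additive setting, Elmanto and Shah \cite{ES} glued \'etale and real \'etale information by means of $C_2$-equivariant homotopy theory.

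The key idea of the proof is taken from \cite{Tig}. There, restriction from $G$-symmetric monoidal categories to symmetric monoidal categories is shown to have a right adjoint, whose normed algebras can be computed using envelopes. The functor $\Phi^G$ then has a mate that preserves all norms. We apply this idea with $\rho$-inversion in place of $\Phi^G$. Two further steps are needed. First, the resulting cofree category is computed by real \'etale descent, which turns finite \'etale schemes into finite $C_2$-sets. Second, unlike in \cite{Tig}, the mate is not a rational equivalence. We recover the missing information by gluing in the $\rho$-completion.

\subsection{Outline}

Section \ref{Sec2} collects the results that we quote. In Section \ref{Sec3} we construct the cofree normed category on $\rho$-periodic spectra, determine its values and its normed algebras, and define the comparison functor. In Section \ref{Sec4} we show that norms are compatible with $\rho$-completion and prove Theorem \ref{IntroB}. Section \ref{Sec5} contains the proof of Theorem \ref{IntroA} and its consequences.

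\subsection{Notation and conventions}

We fix a noetherian scheme $S$ of finite dimension and put $S'=S[\frac12]$. Smooth and \'etale maps are of finite type. From now on ``category'' means $\infty$-category, and $\Hom$ denotes mapping spaces. We write $\Cat$ for the category of large categories, and $\FF$ and $\FF_{C_2}$ for the categories of finite sets and finite $C_2$-sets. Given a cocartesian fibration and a morphism $s$ in its base, $s_!$ denotes transport along $s$, and $\Hom^s$ denotes the space of morphisms over $s$.

\section{Preliminaries}\label{Sec2}

\subsection{Span categories and normed algebras}

We fix a full subcategory $\Cc\subseteq\Sm_S$ which contains $S$, is closed under finite sums, and contains every scheme \'etale over one of its objects. We call such a subcategory \emph{admissible}. The largest is $\Sm_S$, and the smallest is the category $\Et_S$ of \'etale $S$-schemes.

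Let $\Span(\Cc)$ be the category with the objects of $\Cc$, whose morphisms from $X$ to $U$ are the spans
\[
X\xleftarrow{\ e\ }Z\xrightarrow{\ p\ }U
\]
with $p$ finite \'etale. A span is \emph{backward} if $p$ is invertible and \emph{forward} if $e$ is. These two classes form a factorization system \cite{HHLN}. The category $\Span(\Cc)$ is semiadditive, with sum given by disjoint union \cite[Appendix C]{BH}.

\begin{defi}
A \emph{normed precategory} is a functor $\Qq\colon\Span(\Cc)\to\Cat$. It is a \emph{normed category} if it preserves finite products. We write $p_\otimes e^*$ for its value on the span above, and $\Nat(\Pp,\Qq)$ for the category of natural transformations $\Pp\to\Qq$. A \emph{normed algebra} in $\Qq$ is a section of the cocartesian unstraightening $\Un(\Qq)\to\Span(\Cc)$ that takes backward morphisms to cocartesian edges. These form a category $\NAlg(\Qq)$.
\end{defi}

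\begin{rem}\label{StructureMaps}
Since $S$ is terminal in $\Cc$, cancellation for cocartesian edges gives the following criterion. A section $A$ is a normed algebra if and only if $f^*A_S\to A_X$ is an equivalence for every structure map $f\colon X\to S$.
\end{rem}

Let $\FEt$ be the normed category that sends $X$ to the category $\FEt_X$ of finite \'etale $X$-schemes, with $e^*$ given by base change and $p_\otimes$ by composition with $p$.

\begin{prop}\label{Envelope}
There is an equivalence $\NAlg(\Qq)\simeq\Nat(\FEt,\Qq)$, natural in the normed precategory $\Qq$. It sends $A$ to the transformation $\widetilde A$ with $\widetilde A_U(p\colon Z\to U)=p_\otimes A_Z$.
\end{prop}

\begin{proof}
Let $\mathcal B$ be a category with a factorization system $(L,R)$. By \cite[Theorem E(1)]{BHS}, the forgetful functor from cocartesian fibrations over $\mathcal B$ to categories with cocartesian lifts of $L$ has a left adjoint. It sends $\mathcal B$ to the target projection on the category of arrows in $R$. For $\mathcal B=\Span(\Cc)$, this projection is $\Un(\FEt)$. Applying the adjunction to the cotensors $\Qq^{[n]}$ gives the claim.
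\end{proof}

\begin{cons}\label{Iota}
The functor $(U,I)\mapsto\coprod_IU$ induces
\[
\iota\colon\Cc^\op\times\Span(\FF)\to\Span(\Cc).
\]
We regard presheaves of symmetric monoidal categories on $\Cc$ as the functors $\Cc^\op\times\Span(\FF)\to\Cat$ that preserve finite products in the second variable. We write $\Nat^\otimes$ for their categories of transformations. If $\Qq$ is a normed category, then $\iota^*\Qq$ is such a presheaf. For example, $\iota^*\FEt$ is $U\mapsto(\FEt_U,\amalg)$.

By semiadditivity of $\Span(\Cc)$, normed categories and their transformations lift uniquely to symmetric monoidal categories, with these same monoidal structures. The \emph{underlying commutative algebra} of $A\in\NAlg(\Qq)$ is the image of $S\in\FEt_S\simeq\CAlg(\FEt_S)$ under $\widetilde A_S$.
\end{cons}

\subsection{Motivic spectra and their norms}

Motivic spectra form a normed category $\SH$ \cite{BH}. We put $\NAlg_\Cc(S)=\NAlg(\SH)$, so that $\NAlg(S)$ from the introduction is the case $\Cc=\Sm_S$. For smooth $f$, the functor $f^*$ has a left adjoint $f_\sharp$ satisfying base change and the projection formula. We need two properties of the norm along a finite \'etale map $p\colon Y\to X$. In them, $\mathrm R_p$ denotes Weil restriction.

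\begin{enumerate}
\item[(N1)] \cite[\S\S3, 4, 6]{BH} The functor $p_\otimes$ is symmetric monoidal and preserves sifted colimits. For $Z$ smooth and quasi-projective over $Y$, there is an equivalence $p_\otimes\Sigma^\infty_+Z\simeq\Sigma^\infty_+\mathrm R_pZ$, natural in $Z$ and compatible with the functoriality in spans. In particular, $p_\otimes(0)\simeq0$ if $p$ is surjective.
\item[(N2)] \cite[Proposition 5.10, Corollary 5.13]{BH} Let $g\colon W=\mathrm R_p(Y\amalg Y)\to X$. Let $Y\times_XW=Y'\amalg Y''$ be the tautological decomposition, with projections $p'$ and $p''$ to $W$. Then, naturally in $E,N\in\SH(Y)$,
\[
p_\otimes(E\oplus N)\simeq g_\sharp\bigl(p'_\otimes E_{Y'}\otimes p''_\otimes N_{Y''}\bigr).
\]
\end{enumerate}

\subsection{The real \'etale topology}

The real spectrum $X_r$ of a scheme $X$ consists of the pairs of a point of $X$ and an ordering of its residue field. We call $X$ \emph{nonreal} if $X_r=\emptyset$. A family of \'etale maps is a \emph{real \'etale cover} if it is jointly surjective on real spectra. For $X\in\Cc$, every such cover has a finite subcover, because $X_r$ is quasi-compact and \'etale maps are open on real spectra \cite[\S1]{Sch}.

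Let $\GG$ be the cofiber of the unit section $\one\to\Sigma^\infty_+\GG_m$, an invertible object. The section $-1$ defines $\rho\colon\one\to\GG$. We call $E\in\SH(X)$ \emph{periodic} if $E\otimes\rho$ is an equivalence. Periodic objects form a tensor ideal $\Rr(X)$ which is closed under limits and colimits. It is the image of the smashing localization $E\mapsto E\ri$. Pullbacks and the functors $f_\sharp$ commute with this localization. We obtain a morphism $\iota^*\SH\to\Rr$ of presheaves of symmetric monoidal categories.

\begin{theo}[{\cite[Theorem 35]{Bac}, see also \cite[Theorem 4.2]{BHet}}]\label{RealEtale}
For $X$ noetherian of finite dimension, $\Rr(X)$ is equivalent to the category of sheaves of spectra on the small real \'etale site of $X$, or equivalently on $X_r$. The equivalence is compatible with pullback.
\end{theo}

In particular $\Rr(Z)=0$ for $Z$ nonreal, and $\Rr(S)\simeq\Rr(S')$. Moreover, $\Rr$ is a real \'etale sheaf of categories on $\Cc$. Indeed, pullback along a cover is conservative, preserves colimits, and has a left adjoint satisfying base change, so \cite[Corollary 4.7.5.3]{HA} applies.

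We call a map a \emph{$\rho$-equivalence} if its cofiber is periodic. An object is \emph{complete} if it is right orthogonal to all periodic objects. Every $E$ has a $\rho$-equivalence $E\to\widehat E$ to a complete object. As the fiber of this map is periodic, there is a pullback square
\begin{equation}\label{EqFracture}
\begin{tikzcd}
E\arrow[r]\arrow[d]&E\ri\arrow[d]\\
\widehat E\arrow[r]&\widehat E\ri.
\end{tikzcd}
\end{equation}
Every pullback functor preserves $\rho$-equivalences. If $f$ is smooth, then $f^*$ also preserves complete objects, since $f_\sharp$ preserves periodic ones.

\subsection{Rational motivic spectra}

For a subring $\Lambda\subseteq\QQ$, a subscript $\Lambda$ denotes the full subcategory of $\Lambda$-local objects. A normed spectrum is called $\Lambda$-local if its underlying spectrum is.

\begin{theo}\label{PlusMinus}
Let $X$ be noetherian of finite dimension, and suppose that $\frac12\in\Lambda$.
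\begin{enumerate}
\item There is a symmetric monoidal splitting $\SH(X)_\Lambda\simeq\SH(X)^+_\Lambda\times\SH(X)^-_\Lambda$, compatible with pullback, and $\SH(X)^-_\Lambda=\Rr(X)_\Lambda$.
\item There is an equivalence $\SH(X)^+_\QQ\simeq\DM(X,\QQ)$, and these categories satisfy \'etale descent.
\end{enumerate}
\end{theo}

For (1), see \cite[\S16.2]{CD}, \cite[Lemma 39]{Bac} and \cite[\S2]{BHop}. For (2), see \cite[Theorems 16.2.13 and 14.3.4]{CD}. Descent for the categories themselves follows as it did for $\Rr$. By (1), a $\Lambda$-local object is complete exactly when it lies in the plus part. Thus $\widehat E\simeq E^+$ and $E\ri\simeq E^-$ for $\Lambda$-local $E$.

\section{A model for norms of periodic spectra}\label{Sec3}

The norms of $\SH$ do not descend to $\Rr$. For instance, the map $0\to\one$ becomes invertible in $\Rr(S[i])=0$, but its norm along $q$ need not become invertible in $\Rr(S')$. We therefore replace $\Rr$ by the cofree normed precategory on it.

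\subsection{Cofree normed categories}

The construction in this subsection adapts \cite[\S\S4--5]{Tig} from finite $G$-sets to schemes.

\begin{cons}
For $X\in\Cc$, let $F_X=\iota^*\Hom_{\Span(\Cc)}(X,-)$. Thus $F_X(U)$ is the groupoid of spans $X\leftarrow Z\to U$, with disjoint union as its monoidal structure. For a presheaf $\Dd$ of symmetric monoidal categories, let $\Cof(\Dd)$ be the right Kan extension of $\Dd$ along $\iota$.
\end{cons}

\begin{prop}\label{Cofree}
Let $\Dd$ be a presheaf of symmetric monoidal categories on $\Cc$.
\begin{enumerate}
\item We have $\Cof(\Dd)(X)\simeq\Nat^\otimes(F_X,\Dd)$, and $(s_!k)(t)=k(t\circ s)$ for composable spans $s,t$.
\item Let $\Qq$ be a normed category. The mate of a morphism $\lambda\colon\iota^*\Qq\to\Dd$ sends $E\in\Qq(X)$ to the transformation
\[
(X\xleftarrow{e}Z\xrightarrow{p}U)\longmapsto\lambda(p_\otimes e^*E).
\]
\item There is an equivalence $\NAlg(\Cof(\Dd))\simeq\Nat^\otimes(\iota^*\FEt,\Dd)$. It sends $B$ to the transformation $(Z\to U)\mapsto B_Z(Z=Z\to U)$.
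\end{enumerate}
\end{prop}

\begin{proof}
The functor $\iota^*$ commutes with $-\times[n]$. The adjunction defining the Kan extension therefore gives equivalences of categories $\Nat(\Pp,\Cof(\Dd))\simeq\Nat^\otimes(\iota^*\Pp,\Dd)$ for all normed categories $\Pp$. Taking $\Pp$ corepresentable and applying the Yoneda lemma gives (1) and (2). It also shows that the counit is evaluation at the identity span. Taking $\Pp=\FEt$ and applying Proposition \ref{Envelope} gives (3).
\end{proof}

We compute these categories by passing to stalks. Let $\tau$ be the \'etale or the real \'etale topology. A \emph{$\tau$-point} of $U\in\Cc$ is a map $x\colon\Spec\kappa\to U$. Here $\kappa$ is a separable closure of a residue field in the \'etale case, and the real closure of an ordered residue field in the real \'etale case. A family of \'etale maps is a $\tau$-cover precisely when every $\tau$-point lifts to it.

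The affine \'etale neighborhoods of $x$ have limit $\Spec\Oo_x$, where $\Oo_x$ is henselian local with residue field $\kappa$. The \emph{stalk} of a presheaf at $x$ is the filtered colimit of its values on these neighborhoods. By finite presentation, the stalk of $\iota^*\FEt$ is $\FEt_{\Oo_x}\simeq\FEt_\kappa$. Likewise, the stalk of $F_X$ is the groupoid of finite \'etale $\Oo_x$-schemes with an $S$-morphism to $X$.

\begin{lem}\label{Stalks}
Let $\Pp\to\Pp'$ be a morphism of presheaves of symmetric monoidal $(1,1)$-categories which is an equivalence on the stalks at all $\tau$-points. Let $\Dd$ be a $\tau$-sheaf of symmetric monoidal categories. Then $\Nat^\otimes(\Pp',\Dd)\to\Nat^\otimes(\Pp,\Dd)$ is an equivalence.
\end{lem}

\begin{proof}
The assignment $\Pp\mapsto\bigl((I,[n])\mapsto\Hom([n],\Pp(-)^I)\bigr)$ is a fully faithful functor to $\Span(\FF)\times\Delta^\op$-diagrams of presheaves of spaces. Each component of the given morphism is a map of presheaves of $1$-groupoids which is an equivalence on stalks. It is therefore locally essentially surjective, locally full and locally faithful. As its source and target are truncated, it becomes an equivalence after sheafification. Each component of $\Dd^{[m]}$ is a sheaf. Hence $\Hom(\Pp',\Dd^{[m]})\simeq\Hom(\Pp,\Dd^{[m]})$ for all $m$.
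\end{proof}

We will compare with two kinds of free presheaves.

First, let $\Free(X)$ be the free presheaf of symmetric monoidal categories on the presheaf represented by $X$. Its value at $U$ is the groupoid of finite sets whose elements are labelled by $S$-morphisms $U\to X$, and $\Nat^\otimes(\Free(X),\Dd)\simeq\Dd(X)$. The identity span defines a morphism $\Free(X)\to F_X$. On every stalk, this is an equivalence onto the full subgroupoid of sums of copies of $\Spec\Oo_x$.

Second, let $V\subseteq S$ be open and let $\Aa$ be a symmetric monoidal category. Define $\Aa_V$ to be $\Aa$ on schemes over $V$ and the trivial category on all others. This is the left Kan extension of $\Aa$ from the object $V$, so $\Nat^\otimes(\Aa_V,\Dd)\simeq\Fun^\otimes(\Aa,\Dd(V))$.

As a first application we recover the known case, in the form that we need later.

\begin{prop}[{compare \cite[Corollary C.16]{BH}}]\label{EtaleCase}
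Let $\Qq$ be a normed category such that $\iota^*\Qq$ is an \'etale sheaf. Then the forgetful functor $\NAlg(\Qq)\to\CAlg(\Qq(S))$ is an equivalence.
\end{prop}

\begin{proof}
Finite \'etale covers of strictly henselian local schemes are split. Hence $\Free(X)\to F_X$ and $(\FF,\amalg)_S\to\iota^*\FEt$ are equivalences on \'etale stalks. The composite
\[
\Qq(X)\to\Nat^\otimes(F_X,\iota^*\Qq)\to\Nat^\otimes(\Free(X),\iota^*\Qq)\simeq\Qq(X)
\]
is the identity. By Lemma \ref{Stalks}, the unit $\Qq\to\Cof(\iota^*\Qq)$ is therefore an equivalence. Proposition \ref{Cofree}(3) and Lemma \ref{Stalks} now give $\NAlg(\Qq)\simeq\Fun^\otimes((\FF,\amalg),\Qq(S))\simeq\CAlg(\Qq(S))$.
\end{proof}

\subsection{The cofree normed category on periodic spectra}

\begin{defi}
We put $K=\Cof(\Rr)$. Let $F_X^\nr\subseteq F_X$ be the full subpresheaf on the spans $X\leftarrow Z\to U$ with $Z$ nonreal. It is closed under disjoint unions, and we put $K^\nr(X)=\Nat^\otimes(F_X^\nr,\Rr)$.
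\end{defi}

At a real \'etale point $x$, the only connected finite \'etale $\Oo_x$-schemes are $\Spec\Oo_x$ and $\Spec\Oo_x[i]$. The stalk of $F_X^\nr$ consists exactly of the sums of copies of the second one. Indeed, a nonreal scheme has no $\kappa$-points, while $V[i]$ is nonreal for every neighborhood $V$.

\begin{prop}\label{Splitting}
Evaluation at the identity span and restriction to $F_X^\nr$ give an equivalence
\[
K(X)\simeq\Rr(X)\times K^\nr(X).
\]
\end{prop}

\begin{proof}
Presheaves of symmetric monoidal categories form a semiadditive category. We thus have a morphism $\Free(X)\times F_X^\nr\to F_X$ out of the coproduct. Every finite \'etale $\Oo_x$-scheme is canonically the sum of a split cover and a sum of copies of $\Spec\Oo_x[i]$, and isomorphisms respect this decomposition. The morphism is therefore an equivalence on real \'etale stalks. Now apply Lemma \ref{Stalks} to the sheaf $\Rr$.
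\end{proof}

For a morphism $u$ in $K(X)$, we write $u^\nr$ for its image in $K^\nr(X)$.

\begin{prop}\label{AlgebrasInK}
There is an equivalence
\[
\NAlg(K)\simeq\Fun(\Oo_{C_2},\CAlg(\Rr(S))).
\]
For a morphism $u\colon B\to B'$ in $\NAlg(K)$, the following conditions are equivalent.
\begin{enumerate}
\item The morphism $u_X^\nr$ is an equivalence for every $X\in\Cc$.
\item The corresponding morphism of diagrams is an equivalence at the free orbit $C_2/e$.
\end{enumerate}
\end{prop}

\begin{proof}
The functor $\FF_{C_2}\to\FEt_{S'}$ given by $T\mapsto(S[i]\times T)/C_2$ preserves finite coproducts. It therefore defines a morphism $(\FF_{C_2},\amalg)_{S'}\to\iota^*\FEt$. Every real \'etale point lies over $S'$, and the map on its stalk is the Galois equivalence $\FF_{C_2}\simeq\FEt_\kappa$ of the real closed field $\kappa$. Proposition \ref{Cofree}(3) and Lemma \ref{Stalks} give
\[
\NAlg(K)\simeq\Nat^\otimes(\iota^*\FEt,\Rr)\simeq\Fun^\otimes((\FF_{C_2},\amalg),\Rr(S')).
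\]
Now $\Rr(S')\simeq\Rr(S)$, and $(\FF_{C_2},\amalg)$ is the symmetric monoidal envelope of the cocartesian operad on $\Oo_{C_2}$. By \cite[Proposition 2.2.4.9 and Theorem 2.4.3.18]{HA}, the last category is $\Fun(\Oo_{C_2},\CAlg(\Rr(S)))$.

For the second claim, write $\bar u$ for the image of $u$ in $\Nat^\otimes(\iota^*\FEt,\Rr)$. Since $B$ is cocartesian over backward morphisms, Proposition \ref{Cofree}(1) gives
\[
B_X(X\leftarrow Z\to U)\simeq B_Z(Z=Z\to U),
\]
naturally in $B$. So (1) says that $\bar u$ is an equivalence at every $Z\in\FEt_U$ with $Z$ nonreal. Condition (2) is the special case $S[i]\in\FEt_{S'}$.

Conversely, a nonreal $Z\in\FEt_U$ becomes a sum of base changes of $S[i]\to S'$ over a real \'etale cover of $U$. The transformation $\bar u$ commutes with base change and takes sums to tensor products. As $\Rr$ is a real \'etale sheaf, (2) implies (1).
\end{proof}

\subsection{Normed comparison functor}

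\begin{defi}
Let $\phi\colon\SH\to K$ be the mate of $\rho$-inversion $\iota^*\SH\to\Rr$. Let
\[
\Phi\colon\NAlg_\Cc(S)\to\NAlg(K)\simeq\Fun(\Oo_{C_2},\CAlg(\Rr(S)))
\]
be the functor that it induces on normed algebras.
\end{defi}

\begin{lem}\label{PhiComponents}
Under Proposition \ref{Splitting}, the first component of $\phi\colon\SH(X)\to K(X)$ is $E\mapsto E\ri$. The second component $\phi^\nr$ takes $\rho$-equivalences to equivalences.
\end{lem}

\begin{proof}
By Proposition \ref{Cofree}(2), the value of $\phi(E)$ on $X\xleftarrow{e}Z\xrightarrow{p}U$ is $(p_\otimes e^*E)\ri$. This gives the first claim. If $Z$ is nonreal, then $\Rr(Z)=0$. So $e^*$ annihilates periodic objects and already inverts $\rho$-equivalences.
\end{proof}

\begin{cons}
The Galois action makes the span $\sigma=(S\leftarrow S[i]\xrightarrow{q}S')$ into a functor $BC_2\to\Hom_{\Span(\Cc)}(S,S')$. Transport along $\sigma$, followed by $\rho$-inversion, defines the symmetric monoidal functor $\beta\colon\SH(S)\to\Rr(S)^{BC_2}$.
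\end{cons}

\begin{lem}\label{Beta}
\leavevmode
\begin{enumerate}
\item The functor $\beta$ preserves colimits and inverts $\rho$-equivalences.
\item For $A\in\NAlg_\Cc(S)$, there are natural equivalences $\Phi(A)(C_2/C_2)\simeq A\ri$ in $\CAlg(\Rr(S))$ and $\Phi(A)(C_2/e)\simeq\beta(A)$ in $\CAlg(\Rr(S))^{BC_2}$. The right-hand sides are formed from the underlying commutative algebra of $A$.
\item For $S=\Spec\RR$, the functor $\beta$ is complex Betti realization with its conjugation action.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The second assertion follows from Lemma \ref{PhiComponents}. By (N1), $\beta$ preserves sifted colimits and the zero object. For $p=q$, the scheme $W$ in (N2) is $S'\amalg S[i]\amalg S'$. Hence $q_\otimes(E\oplus N)$ is naturally the sum of $q_\otimes E$, $q_\otimes N$ and an object $q_\sharp P$. The last summand vanishes after inverting $\rho$, because $\Rr(S[i])=0$. So $\beta$ preserves finite sums.

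(2) By construction, $\Phi(A)$ corresponds to the symmetric monoidal functor
\[
\FF_{C_2}\to\FEt_{S'}\xrightarrow{\widetilde A_{S'}}\SH(S')\to\Rr(S').
\]
This gives the first equivalence. By Construction \ref{Iota}, $\widetilde A$ is a transformation of functors to symmetric monoidal categories. Its naturality along $\sigma$ is a $C_2$-equivariant equivalence $\widetilde A_{S'}\circ\sigma_!\simeq\sigma_!\circ\widetilde A_S$ of symmetric monoidal functors. Evaluate it on the commutative algebra $S\in\FEt_S$. Since $\sigma_!(S)$ is $S[i]$ with its Galois action, we obtain the second equivalence.

(3) Over $\RR$, inverting $\rho$ is real realization \cite[Proposition 36]{Bac}. For $X$ smooth and quasi-projective, (N1) gives
\[
\beta(\Sigma_+^\infty X)\simeq\Sigma^\infty_+(\mathrm R_qX_\CC)(\RR)=\Sigma^\infty_+X(\CC),
\]
compatibly with products and the Galois action. By (1) and the universal property of $\SH(\RR)$ \cite{Rob}, this determines $\beta$.
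\end{proof}

The category $\Oo_{C_2}$ is obtained from $BC_2$ by adjoining a terminal object. Thus $\Phi(A)$ is the same as an equivariant algebra map $\beta(A)\to A\ri$. Equivalently, it is an algebra map
\[
\nu_A\colon\mathrm N(A)\to A\ri,\qquad\text{where }\mathrm N(A)=\colim_{BC_2}\beta(A)\in\CAlg(\Rr(S)).
\]

\section{A model for normed motivic spectra}\label{Sec4}

\subsection{Norms and completion}

General criteria for completions to preserve norms appear in \cite[\S12]{BH}. We need a statement about the normed category $\SH$ itself, and we prove it directly.

\begin{lem}\label{NormPeriodic}
Let $p\colon Y\to X$ be finite \'etale and surjective. Then $p_\otimes$ preserves periodic objects.
\end{lem}

\begin{proof}
Put $H=p_\otimes\GG$, an invertible object of $\SH(X)$. We first factor $p_\otimes(\rho)\colon\one\to H$ through $\rho$. Let $\pi\colon\Sigma^\infty_+\GG_m\to\GG$ be the projection. The unit $\GG_{m,X}\to\mathrm R_p\GG_{m,Y}$ gives a map
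\[
\delta'\colon\Sigma^\infty_+\GG_{m,X}\to\Sigma^\infty_+\mathrm R_p\GG_{m,Y}\simeq p_\otimes\Sigma^\infty_+\GG_{m,Y}\xrightarrow{p_\otimes\pi}H.
\]
The restriction of $\delta'$ to the section $\pm1$ is $p_\otimes$ applied to the restriction of $\pi$ to that section. For the section $1$, it factors through $p_\otimes(0)\simeq0$. Hence $\delta'\simeq\delta\pi$ for some $\delta\colon\GG\to H$. Restricting to the section $-1$ gives $\delta\rho\simeq p_\otimes(\rho)$.

Let $N\in\SH(Y)$ be periodic and put $M=p_\otimes N$. Then $M\otimes\delta\rho\simeq p_\otimes(N\otimes\rho)$ is an equivalence, so $M\otimes\rho$ has a left inverse. The symmetry of the invertible object $\GG\otimes\GG$ is multiplication by a unit $\epsilon\in\pi_0\Hom(\one,\one)$. As maps $\GG\to\GG\otimes H$, we therefore have
\[
(\rho\otimes H)\circ\delta\simeq(\GG\otimes\delta)\circ(\rho\otimes\GG)\simeq\epsilon\cdot(\GG\otimes\delta\rho).
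\]
Tensoring with $M$ shows that $M\otimes\rho\otimes H$ has a right inverse. Since $H$ is invertible, so does $M\otimes\rho$.
\end{proof}

\begin{prop}\label{NormCompletion}
For every finite \'etale map $p\colon Y\to X$, the functor $p_\otimes$ preserves $\rho$-equivalences.
\end{prop}

\begin{proof}
First consider an inclusion $E\to E\oplus N$ with $N$ periodic. In the notation of (N2), write $W=W_0\amalg W_1$, where $W_0\cong X$ is the locus over which $Y''$ is empty. The summand of $p_\otimes(E\oplus N)$ indexed by $W_0$ is $p_\otimes E$. Over $W_1$ the map $p''$ is surjective. The other summand is therefore periodic by Lemma \ref{NormPeriodic}, and it vanishes if $N=0$. By naturality in $N$, this summand is the cofiber of $p_\otimes E\to p_\otimes(E\oplus N)$.

Now let $f\colon E\to E'$ be any $\rho$-equivalence, with fiber $N$. The bar construction computing the pushout $E'\simeq E\amalg_N0$ has terms $E\oplus N^{\oplus n}$. The map $f$ is the geometric realization of the inclusions $E\to E\oplus N^{\oplus n}$. Since $p_\otimes$ preserves geometric realizations, the cofiber of $p_\otimes(f)$ is a colimit of periodic objects.
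\end{proof}

Put $\Ee=\Un(\SH)$. The next lemma will be used for completion now and for rational motives later.

\begin{lem}\label{Localization}
For each $X\in\Cc$, let $\Ll(X)\subseteq\SH(X)$ be a reflective subcategory with reflection $L$. Suppose that all pullbacks and norms preserve $L$-equivalences, and that $f^*\Ll(S)\subseteq\Ll(X)$ for every structure map $f\colon X\to S$. Let $\Ee^L\subseteq\Ee$ be the full subcategory on the objects of the $\Ll(X)$. Then the following hold.
\begin{enumerate}
\item The functor $\Ee^L\to\Span(\Cc)$ is a cocartesian fibration. The reflections assemble into a functor $L\colon\Ee\to\Ee^L$ over $\Span(\Cc)$, which is left adjoint to the inclusion and preserves cocartesian edges.
\item The normed algebras in $\Ee^L$ form the full subcategory of $\NAlg_\Cc(S)$ on those $A$ with $A_S\in\Ll(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s\colon X\to X'$ be a span, $E\in\SH(X)$ and $E'\in\Ll(X')$. Since $s_!$ preserves $L$-equivalences,
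\[
\Hom^s(LE,E')\simeq\Hom(s_!LE,E')\simeq\Hom(s_!E,E')\simeq\Hom^s(E,E').
\]
So $E\to LE$ is a reflection of $\Ee$ into $\Ee^L$, and it lies over an identity. The same formula shows that $LE\to Ls_!E$ is cocartesian in $\Ee^L$. This proves (1). By assumption, the cocartesian edges of $\Ee^L$ over structure maps are cocartesian in $\Ee$. So (2) follows from Remark \ref{StructureMaps}.
\end{proof}

By Proposition \ref{NormCompletion}, the lemma applies to complete objects. We write $\Ee^\wedge\subseteq\Ee$ and $\NAlg_\Cc(S)^\wedge\subseteq\NAlg_\Cc(S)$ for the resulting full subcategories. In particular, completion defines a functor $\NAlg_\Cc(S)\to\NAlg_\Cc(S)^\wedge$.

\subsection{Gluing}

We now upgrade the square \eqref{EqFracture} to a description of $\Ee$ over $\Span(\Cc)$. Put $\Kk=\Un(K)$. We again write $\phi\colon\Ee\to\Kk$ for the induced functor, which preserves cocartesian edges.

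\begin{cons}
Let $\Gg$ be the category over $\Span(\Cc)$ given by
\[
\Gg=\Ee^\wedge\times_{\Kk}\Bigl(\Kk^{[1]}\times_{\Span(\Cc)^{[1]}}\Span(\Cc)\Bigr),
\]
formed using $\phi$ and evaluation at the target. An object over $X$ is a triple $(M,k,u)$, where $M\in\SH(X)$ is complete and $u\colon k\to\phi(M)$ is a morphism in $K(X)$. The unit of the adjunction in Lemma \ref{Localization} gives a functor over $\Span(\Cc)$,
\[
\Gamma\colon\Ee\to\Gg,\qquad E\mapsto\bigl(\widehat E,\ \phi(E),\ \phi(E)\to\phi(\widehat E)\bigr).
\]
\end{cons}

\begin{prop}\label{Embedding}
The functor $\Gamma$ is fully faithful. Its essential image consists of the triples $(M,k,u)$ for which $u^\nr$ is an equivalence.
\end{prop}

\begin{proof}
Let $s\colon X\to X'$ be a span, $E\in\SH(X)$ and $E'\in\SH(X')$. We have $\Hom^s(\widehat E,\widehat{E'})\simeq\Hom^s(E,\widehat{E'})$. So full faithfulness over $s$ is the assertion that
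\[
\begin{tikzcd}
\Hom^s(E,E')\arrow[r,"\phi"]\arrow[d]&\Hom^s(\phi E,\phi E')\arrow[d]\\
\Hom^s(E,\widehat{E'})\arrow[r,"\phi"]&\Hom^s(\phi E,\phi\widehat{E'})
\end{tikzcd}
\]
is a pullback. Since $\phi$ preserves the cocartesian edge $E\to s_!E$, we may replace $E$ by $s_!E$ and assume that $s$ is an identity.

Proposition \ref{Splitting} then writes the right vertical map as a product of two maps. By Lemma \ref{PhiComponents}, the factor coming from $K^\nr(X')$ is an equivalence and can be discarded. The other factor is $\Hom(E,E'\ri)\to\Hom(E,\widehat{E'}\ri)$. What remains is $\Hom(E,-)$ applied to the pullback square \eqref{EqFracture} for $E'$.

By Lemma \ref{PhiComponents}, every triple in the image has $u^\nr$ invertible. Conversely, let $(M,k,u)$ be a triple with this property, and let $v\colon P\to M\ri$ be the component of $u$ in $\Rr(X)$. Put $E=M\times_{M\ri}P$. The map $E\to M$ has periodic fiber, so $\widehat E\simeq M$. Under this equivalence, $E\ri\to\widehat E\ri$ is identified with $v$. Hence $u$ and $\phi(E)\to\phi(M)$ have equivalent components in $\Rr(X)_{/M\ri}$. Their components in $K^\nr(X)_{/\phi^\nr M}$ are both terminal objects. It follows that $\Gamma(E)\simeq(M,k,u)$.
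\end{proof}

\begin{theo}\label{MainIntegral}
For every admissible $\Cc$, there is a pullback square of categories
\[
\begin{tikzcd}[column sep=large]
\NAlg_\Cc(S)\arrow[r]\arrow[d,"A\mapsto\widehat A"']&\Fun([2],\CAlg(\Rr(S)))\arrow[d,"\textup{compose}"]\\
\NAlg_\Cc(S)^\wedge\arrow[r,"M\mapsto\nu_M"]&\Fun([1],\CAlg(\Rr(S))).
\end{tikzcd}
\]
The top functor sends $A$ to $\mathrm N(\widehat A)\simeq\mathrm N(A)\xrightarrow{\nu_A}A\ri\to\widehat A\ri$.
\end{theo}

\begin{proof}
By Proposition \ref{Embedding}, sections of $\Ee$ are equivalent to triples $(M,B,u)$ of the following kind. Here $M$ is a section of $\Ee^\wedge$, $B$ is a section of $\Kk$, and $u\colon B\to\phi M$ is a morphism of sections with $u_X^\nr$ invertible for all $X$. The section $A$ corresponds to $M=\widehat A$ and $B=\phi A$.

We claim that $A$ is a normed algebra if and only if $\widehat A$ and $\phi A$ are. One direction holds because completion and $\phi$ preserve cocartesian edges. For the other, let $f\colon X\to S$ be a structure map and consider $c\colon f^*A_S\to A_X$. If $\widehat A$ is a normed algebra, then the completion of $c$ is an equivalence. If $\phi A$ is a normed algebra, then $\phi(c)$ is an equivalence, and hence so is $c\ri$. By \eqref{EqFracture}, $c$ is an equivalence. The claim follows from Remark \ref{StructureMaps}.

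We now apply Proposition \ref{AlgebrasInK}. It identifies $\NAlg_\Cc(S)$ with the category of triples
\[
M\in\NAlg_\Cc(S)^\wedge,\qquad B\in\Fun(\Oo_{C_2},\CAlg(\Rr(S))),\qquad u\colon B\to\Phi(M),
\]
such that $u$ is an equivalence at $C_2/e$. A diagram $B$ is the same as a $C_2$-object $B(C_2/e)$ with a map from its colimit to $B(C_2/C_2)$. Since $u$ identifies this $C_2$-object with $\Phi(M)(C_2/e)\simeq\beta(M)$, the pair $(B,u)$ is the same as a factorization
\[
\mathrm N(M)\to B(C_2/C_2)\to M\ri
\]
of $\nu_M$, naturally in $M$. Lemma \ref{Beta}(2) identifies the resulting top functor with the one in the statement.
\end{proof}

\section{A model for rational normed motivic spectra}\label{Sec5}

Once $2$ is invertible, the last term of the factorization in Theorem \ref{MainIntegral} vanishes. For $\frac12\in\Lambda\subseteq\QQ$, let $\NAlg_\Cc(S)^+_\Lambda$ be the category of normed spectra whose underlying spectrum lies in $\SH(S)_\Lambda^+$.

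\begin{prop}\label{AwayFromTwo}
For $\frac12\in\Lambda\subseteq\QQ$, there is a pullback square
\[
\begin{tikzcd}
\NAlg_\Cc(S)_\Lambda\arrow[r,"\Phi"]\arrow[d,"A\mapsto A^+"']&\Fun(\Oo_{C_2},\CAlg(\Rr(S)_\Lambda))\arrow[d,"\textup{restrict}"]\\
\NAlg_\Cc(S)^+_\Lambda\arrow[r,"\beta"]&\CAlg(\Rr(S)_\Lambda)^{BC_2}.
\end{tikzcd}
\]
\end{prop}

\begin{proof}
By Lemma \ref{Beta}(1), $\beta$ preserves $\Lambda$-local objects. Completion and $\rho$-inversion are additive and jointly conservative. So $A$ is $\Lambda$-local if and only if $\widehat A$ and $A\ri$ are. By Theorem \ref{PlusMinus}(1), the complete $\Lambda$-local normed spectra $M$ are the objects of $\NAlg_\Cc(S)^+_\Lambda$. For these, $M\ri=0$ is the terminal commutative algebra. A factorization of $\nu_M$ is then just a map $\mathrm N(M)\to B$, that is, an extension of $\beta(M)$ from $BC_2$ to $\Oo_{C_2}$. Theorem \ref{MainIntegral} gives the claim.
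\end{proof}

\begin{lem}\label{PlusPart}
The forgetful functor $\NAlg_\Cc(S)^+_\QQ\to\CAlg(\DM(S,\QQ))$ is an equivalence.
\end{lem}

\begin{proof}
Consider the smashing localizations $L\colon\SH(X)\to\SH(X)^+_\QQ$. Pullbacks preserve local objects and $L$-equivalences, and tensor products of $L$-equivalences are $L$-equivalences. By Theorem \ref{PlusMinus}(2), $L$-equivalences can be detected on an \'etale cover. \'Etale locally, every finite \'etale map is a sum of fold maps, and the norm along a fold map is a tensor product. So norms preserve $L$-equivalences.

Lemma \ref{Localization} now gives a normed category $X\mapsto\SH(X)^+_\QQ$ whose normed algebras are $\NAlg_\Cc(S)^+_\QQ$. It is an \'etale sheaf, so Proposition \ref{EtaleCase} applies.
\end{proof}

\begin{theo}\label{MainRational}
For every admissible $\Cc$, there is a pullback square of categories
\[
\begin{tikzcd}
\NAlg_\Cc(S)_\QQ\arrow[r,"\Phi"]\arrow[d,"A\mapsto A^+"']&\Fun(\Oo_{C_2},\CAlg(\Rr(S)_\QQ))\arrow[d,"\textup{restrict}"]\\
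\CAlg(\DM(S,\QQ))\arrow[r,"\beta"]&\CAlg(\Rr(S)_\QQ)^{BC_2}.
\end{tikzcd}
\]
The forgetful functor to $\CAlg(\SH(S)_\QQ)$ corresponds to $(A^+,A^-,\nu)\mapsto(A^+,A^-)$.
\end{theo}

\begin{proof}
By Lemma \ref{Beta}(2), the bottom functor in Proposition \ref{AwayFromTwo} factors through the underlying commutative algebra, and $\Phi(A)(C_2/C_2)$ is the commutative algebra $A^-$. Now apply Lemma \ref{PlusPart}.
\end{proof}

We finish with some consequences.

\begin{cor}\label{Structures}
The space of normed structures on $A\in\CAlg(\SH(S)_\QQ)$ is
\[
\Hom_{\CAlg(\Rr(S))}(\beta(A),A^-)^{hC_2}.
\]
The forgetful functor $\NAlg_\Cc(S)_\QQ\to\CAlg(\SH(S)_\QQ)$ is an equivalence if and only if $S$ is nonreal.
\end{cor}

\begin{proof}
The first claim follows by taking fibers in Theorem \ref{MainRational}. If $S$ is nonreal, then $\Rr(S)=0$. Otherwise $\one^-_\QQ\neq0$ while $\beta(\one^-_\QQ)=0$, so $\one_\QQ^-$ has no normed structure.
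\end{proof}

\begin{cor}
The restriction $\NAlg_{\Sm_S}(S)_\QQ\to\NAlg_{\Et_S}(S)_\QQ$ is an equivalence. In particular, over a field $k$, rational normed spectra over $\Sm_k$ are the same as rational normed spectra over $\FEt_k$.
\end{cor}

\begin{proof}
The square in Theorem \ref{MainRational} is compatible with restriction in $\Cc$, because $\Phi(A)$ is obtained from $\widetilde A_{S'}$. Only its upper left corner depends on $\Cc$. Over a field, $\Et_k=\FEt_k$.
\end{proof}

\begin{cor}
The free rational normed spectrum on $E\in\SH(S)_\QQ$ has underlying commutative algebra
\[
\Sym(E^+)\times\Sym\bigl(E^-\oplus\beta(E)_{hC_2}\bigr).
\]
Here the free commutative algebras are formed in $\DM(S,\QQ)$ and $\Rr(S)_\QQ$, and the homotopy orbits in $\Rr(S)_\QQ$.
\end{cor}

\begin{proof}
By Lemma \ref{Beta}(1), we have $\mathrm N(\Sym E^+)\simeq\Sym(\beta(E)_{hC_2})$. Let $\nu$ be the inclusion of this algebra into $\Sym(\beta(E)_{hC_2})\otimes\Sym(E^-)$. A morphism from the resulting triple to $(A^+,A^-,\nu_A)$ is prescribed on the first tensor factor by its plus component, and is unconstrained on the second. The space of such morphisms is therefore $\Hom(E^+,A^+)\times\Hom(E^-,A^-)\simeq\Hom(E,A)$.
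\end{proof}

\begin{ex}
Let $S=\Spec\RR$, so that $\Rr(S)\simeq\Sp$. Both existence and uniqueness of normed structures can fail.
\begin{enumerate}
\item Suppose that $A$ is rational and normed, and that $A^+$ has a unit $u$ of bidegree $(2n,n)$ with $n$ odd. Conjugation has degree $-1$ on $\mathbb P^1(\CC)$, so it negates $\beta(u)\in\pi_{2n}\beta(A)$. By equivariance, the unit $\nu_A(\beta(u))$ equals its own negative. Hence $A^-=0$. For instance, $\mathrm{KGL}_\QQ\times\one^-_\QQ$ has no normed structure.
\item For $A=\one_\QQ\times\one_\QQ$, the space in Corollary \ref{Structures} is the set of ring endomorphisms of $\QQ\times\QQ$. So $A$ has exactly four normed structures. The map $\nu$ is invertible for two of them and not for the other two. Thus non-isomorphic normed spectra can have the same underlying $\mathrm E_\infty$-ring.
\end{enumerate}
\end{ex}

\end{document}
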